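\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newenvironment{pf}{\paragraph{Proof}}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Large Spherically Symmetric Solutions to the Compressible Navier-Stokes Equations with Free Boundary: Regularity at the Centre and the Law of Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the radial motion of an isentropic gas with constant viscosities surrounded by vacuum, for every $\gamma>1$ and for finite-energy data of any size. We construct a global solution with a traceable free boundary and prove that it has a last singular time. In three dimensions, the density is bounded and the velocity is Lipschitz continuous, up to the centre and the boundary, after the time $CE_0^{2\gamma/(\gamma+3)}$. Here $E_0$ is the initial energy and $C$ does not depend on the data. The gas then approaches a homogeneous ball with pressure $\kappa/(\gamma t)$, where $\kappa$ is the bulk viscosity, and we obtain the exact asymptotics of its radius. We also treat the planar problem. The set of singular times has Hausdorff dimension at most $(\gamma+3)/(2\gamma)$ in space and at most $1/\gamma$ in the plane. The main step is an $\eps$-regularity estimate at the centre which involves only the basic energy. It rests on a monotonicity formula in the radial variable.
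\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description and Background}

Consider a ball of viscous gas in $\mathbb R^n$, $n=3$ or $n=2$, which moves radially. Put $N=n-1$ and
\[
\dv u=u_r+\frac{Nu}{r},\qquad |\nabla u|^2=u_r^2+\frac{Nu^2}{r^2},\qquad dx=r^N\,dr .
\]
The density $\rho$, the velocity $u$ and the radius $R(t)$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0, & 0<r<R(t),\\
\rho(u_t+uu_r)+P_r=\nu(\dv u)_r, & 0<r<R(t),\\
P=2\mu u_r+\lambda\dv u,\quad R'=u, & r=R(t),
\end{cases}
\end{equation}
with $u(0,t)=0$ and initial data $(\rho_0,u_0,R_0)$. Here $P=\rho^\gamma$, $\gamma>1$, and $\nu=2\mu+\lambda$. The shear viscosity $\mu$ and the bulk viscosity $\kappa=\lambda+2\mu/n$ are positive constants. The density may vanish on the boundary at any rate, as in a physical vacuum, or it may jump there.

In one dimension, global solutions and their expansion were studied by Luo, Xin, Yang \cite{LXY} and by Zeng \cite{Zeng}. In higher dimensions the difficulty lies at the centre. Liu \cite{Liu} proved that \eqref{NS} with $n=3$ has global strong and classical solutions when the basic energy and two higher order energies are small. With self-gravitation, Luo, Xin, Zeng \cite{LXZ} treated small perturbations of the Lane-Emden stars. One cannot expect to simply delete the smallness assumption from such results. For the Cauchy problem and certain $\gamma<1+2/\sqrt3$, smooth radial solutions can implode, as shown by Merle, Rapha\"el, Rodnianski, Szeftel \cite{MRRS} and by Buckmaster, Cao-Labora, G\'omez-Serrano \cite{BCG}.

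For large data and constant viscosities, radial weak solutions were constructed by Hoff \cite{Hoff92} and by Jiang, Zhang \cite{JZ}. Kong and Li \cite{KL} studied a free boundary problem with gravitation, including algebraic bounds on the expansion. The pointwise estimates in this theory hold away from the centre. Huang and Matsumura \cite{HM} showed that smooth radial solutions in a fixed ball break down only through concentration of the density at the centre. Much more is known when the viscosities depend on the density and the Bresch-Desjardins entropy controls its gradient; see Guo, Li, Xin \cite{GLX}, Chen, Zhang, Zhu \cite{CZZ} and Lei, Liang \cite{LL}. This entropy is not available for \eqref{NS}.

Two questions therefore remain for large data. Can the centre keep producing singularities forever? What is the final state of the gas? We answer both for every $\gamma>1$, for the solutions constructed below and for all classical solutions. The first answer is a counterpart of Leray's structure theorem for incompressible flow \cite{Leray}. To our knowledge, the second is new even for the small solutions of \cite{Liu}.

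We explain the strategy. On a region of size $L$ and duration $T$ where the pressure is of order $1/T$, the Reynolds number is $\eps^2=L^2T^{-1-1/\gamma}$. We show that if $\eps$ is small and the energy has the corresponding size, then the density is bounded at the centre at later times. No pointwise or higher order information is assumed. A representation of the density of Kazhikhov-Shelukhin type \cite{KS} bounds the pressure outside a set of small mass. It does not control the velocity, since the small inertia allows rapid oscillations in time. Instead, we rewrite the local energy balance as a differential inequality in $r$ for $\int(u/r)^2\,dt$, in which the viscous term has a favourable sign for any density; see \eqref{mono}. This gives almost optimal decay of the energy in small balls. The passage from $\eps$-regularity to the size of the singular set follows the scheme of Scheffer \cite{Scheffer} and Caffarelli, Kohn, Nirenberg \cite{CKN}. The estimates of the acceleration follow Hoff \cite{Hoff95}, with the unweighted multiplier used in \cite{LXZ,Liu}.

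The results are stated next. Section \ref{sec:basic} contains the basic estimates and Section \ref{sec:centre} the estimates at the centre. Sections \ref{sec:reg} and \ref{sec:large} treat the regularity and the large time behaviour. The solution is constructed in Section \ref{sec:exist}.

\subsection{Lagrangian Reformulation and Main Results}

We write $B_L=\{0<r<L\}$. Spatial integrals without a domain are taken over $B_{R(t)}$, and $\|\cdot\|_p$ is the norm of $L^p(dx)$. Let $m=\int_{B_r}\rho\,dx\in(0,M)$ be the mass coordinate, let $\dot f=f_t+uf_r$, and set
\[
\tau=1/\rho,\qquad \Pi=P-\nu\dv u .
\]
In the variables $(m,t)$, problem \eqref{NS} becomes
\begin{equation}\label{Lag}
\dot r=u,\qquad \dot\tau=(r^Nu)_m,\qquad \dot u=-r^N\Pi_m,\qquad \Pi\big|_{m=M}=-2\mu N\frac{R'}{R}.
\end{equation}
The dissipation is $D(u)=D(u,u)$, where
\[
D(u,\phi)=\int\Bigl\{2\mu\Bigl(u_r\phi_r+\frac{Nu\phi}{r^2}\Bigr)+\lambda\dv u\,\dv\phi\Bigr\}dx .
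\]
Since $\mu,\kappa>0$, it is comparable to $\|\nabla u\|_2^2$. Our only assumptions on the data are
\begin{equation}\label{data}
\rho_0>0\ \text{ a.e. in }B_{R_0},\qquad E_0=\int_{B_{R_0}}\Bigl(\frac12\rho_0u_0^2+\frac{\rho_0^\gamma}{\gamma-1}\Bigr)dx<\infty .
\end{equation}

By a \emph{weak solution} we mean a triple $(\rho,u,R)$ with the following properties. The radius is positive and absolutely continuous, $R(0)=R_0$, and $R'=u(R,t)$ a.e. The density is nonnegative, and for a.e.\ $t$ the energy plus $\int_0^tD(u)$ is at most $E_0$. Finally,
\begin{gather*}
\int_0^\infty\!\!\int\rho(\psi_t+u\psi_r)\,dx\,dt+\int\rho_0\psi(\cdot,0)\,dx=0,\\
\int_0^\infty\Bigl\{\int\bigl(\rho u\phi_t+\rho u^2\phi_r+P\dv\phi\bigr)dx-D(u,\phi)\Bigr\}dt+\int\rho_0u_0\phi(\cdot,0)\,dx=0
\end{gather*}
for all $\psi,\phi\in C_c^\infty(\mathbb R\times[0,\infty))$ which are even and odd in $r$, respectively. Thus the equations hold across the centre, and the stress condition is included. Define
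\begin{equation}\label{exponents}
\beta=\frac{(n-2)\gamma+n}{2\gamma},\qquad \rho_\infty(t)=\Bigl(\frac{\kappa}{\gamma t}\Bigr)^{1/\gamma},\qquad R_\infty(t)=\Bigl(\frac{nM}{\rho_\infty(t)}\Bigr)^{1/n}.
\end{equation}

\begin{thm}[Large data]\label{thm:main}
Let $n\in\{2,3\}$ and $\gamma>1$. There are constants $C_*,\delta>0$, depending only on $n,\gamma,\mu,\lambda$, such that all data satisfying \eqref{data} admit a global weak solution with the following properties.
\begin{enumerate}
\item The density is locally bounded in $\{r>0,\ t>0\}$. There is a compact set $\Sigma$ of times with
\begin{equation}\label{Sigma}
\Sigma\subset\bigl[0,C_*E_0^{1/\beta}\bigr],\qquad \mathcal H^\beta(\Sigma)\le C_*E_0,
\end{equation}
such that on each compact subinterval of $(0,\infty)\setminus\Sigma$,
\begin{equation}\label{strong}
\rho,\ u_r,\ \frac ur\in L^\infty_tL^\infty(0,R(t)),\qquad \Pi_r\in L^\infty_tL^2(dr),\qquad u_t\in L^2_tL^2(dr).
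\end{equation}
\item There is a constant $C$, depending also on $M,E_0,R_0$, such that for $t\ge C$,
\begin{gather}
\rho\le(1+Ct^{-\delta})\rho_\infty(t),\qquad |u_r|+\Bigl|\frac ur\Bigr|\le\frac Ct,\label{asym1}\\
\Bigl|\frac{R(t)}{R_\infty(t)}-1\Bigr|+\|\rho-\rho_\infty(t)\|_1+\frac{t}{R(t)}\Bigl\|u-\frac{r}{n\gamma t}\Bigr\|_\infty\le Ct^{-\delta}.\label{asym2}
\end{gather}
\end{enumerate}
\end{thm}

We call a solution \emph{regular} if its energy and radius are continuous at $t=0$ and the following holds locally uniformly for $t>0$: the density is bounded, and positive for $r<R(t)$; $u$ and $\dot u$ are Lipschitz in $r$ and vanish at $r=0$; and $\ddot u\in L^2(dr\,dt)$. The classical solutions of \cite{Liu} are regular.

\begin{thm}[Regular solutions]\label{thm:classical}
Consider a regular solution of \eqref{NS} on $[0,T^*)$ with data \eqref{data}. If $C_*E_0^{1/\beta}<T^*<\infty$, then $\rho$, $u_r$ and $u/r$ stay bounded as $t\uparrow T^*$. If $T^*=\infty$, then \eqref{asym1} and \eqref{asym2} hold.
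\end{thm}

In three dimensions we thus have $R(t)\sim(3M)^{1/3}(\gamma t/\kappa)^{1/(3\gamma)}$. The final state depends on the data only through the mass, and not on the shear viscosity. The exponent $1/\beta$ in \eqref{Sigma} is the one dictated by scaling.

We do not claim that $\Sigma$ is empty, nor that the continuation through $\Sigma$ is unique. The bound on $\mathcal H^\beta(\Sigma)$ gives information only when $\beta<1$, that is, for $n=2$, or for $n=3$ and $\gamma>3$. A vacuum ball might open at a singular time. By \eqref{asym2}, its share of the volume tends to zero.

\section{A Priori Estimates}

To cover rescaled and approximate solutions at once, we allow a variable inertia. Throughout this section we consider regular solutions of
\begin{equation}\label{gen}
\rho_t+\dv(\rho u)=0,\qquad \varrho\,\dot u+\Pi_r=0,\qquad \varrho=\iota(m)\rho,\quad 0\le\iota\le\eps^2,
\end{equation}
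with the boundary conditions in \eqref{NS}. We call such a solution \emph{admissible} if $\eps=1$ and $\iota=1$ on $(M/2,M)$. For a time interval $J$, set
\begin{gather*}
e=\frac12\varrho u^2+\frac P{\gamma-1},\qquad E(t)=\int e\,dx,\\
\cE(L,J)=\sup_{t\in J}\int_{B_L}e\,dx+\int_J\int_{B_L}|\nabla u|^2\,dx\,dt .
\end{gather*}
Constants depend only on $n,\gamma,\mu,\lambda$ unless we say otherwise.

Given $L,T>0$, the functions $T^{1/\gamma}\rho$, $TL^{-1}u$ and $L^2T^{-1}\varrho$, evaluated at $(Lr,t_0+Tt)$, again solve \eqref{gen}. Under this scaling,
\begin{equation}\label{scale}
\eps^2\mapsto L^2T^{-1-1/\gamma}\eps^2,\qquad (E,\cE)\mapsto TL^{-n}(E,\cE),\qquad M\mapsto T^{1/\gamma}L^{-n}M .
\end{equation}
With $\sigma=2\gamma/(\gamma+1)$, the choice $T=L^\sigma$ preserves $\iota$ and multiplies the energy by $T^{-\beta}$.

\subsection{Basic Energy Estimates}\label{sec:basic}

We collect the identities which will be used. One has
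\begin{equation}\label{null}
(\dv u)^2=|\nabla u|^2+N\dv(u^2/r),
\end{equation}
so that $D(u)=\nu\|\dv u\|_2^2-2\mu NR^{N-1}R'^2$. The local and global energy balances are
\begin{equation}\label{energy}
e_t+\dv\bigl((e+\Pi)u\bigr)=-\nu(\dv u)^2,\qquad E'=-D(u).
\end{equation}
For a Lipschitz function $\phi(r)$ with $\phi(0)=0$,
\begin{equation}\label{mult}
\frac d{dt}\int\varrho u\phi\,dx=\int\bigl(\varrho u^2\phi_r+P\dv\phi\bigr)dx-D(u,\phi).
\end{equation}
From $r^Nu=\int_{B_r}\dv u\,dx$ and H\"older's inequality,
\begin{equation}\label{point}
r^{n-2}u^2\le C\int_{B_r}|\nabla u|^2dx,\qquad m^\gamma\le Cr^{n(\gamma-1)}\int_{B_r}P\,dx .
\end{equation}
Hence a particle path which stays in $\{r\le L\}$ satisfies
\begin{equation}\label{path}
\bigl|r(t)^{n/2}-r(t')^{n/2}\bigr|^2\le C(t-t')\int_{t'}^t\int_{B_L\cap B_R}|\nabla u|^2\,dx\,dt''.
\end{equation}

Along a path, the derivative of $1/P$ equals $(\gamma/\nu)(1-\Pi/P)$. With $\Theta(m,t)=\int_{t_0}^t\Pi(m,t')\,dt'$ this gives
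\begin{equation}\label{rep}
\tau^\gamma(t)=\exp\Bigl(-\frac{\gamma\Theta(t)}\nu\Bigr)\Bigl\{\tau^\gamma(t_0)+\frac\gamma\nu\int_{t_0}^t\exp\Bigl(\frac{\gamma\Theta(t')}\nu\Bigr)dt'\Bigr\}.
\end{equation}
In particular,
\begin{equation}\label{Pbound}
\operatorname*{osc}_{[t-h,t]}\Theta(m,\cdot)\le A\quad\Longrightarrow\quad P(m,t)\le\frac{C\exp(CA)}h .
\end{equation}
We need two expressions for $\Pi$. Integrating $\Pi_r=-\varrho\dot u$ from the boundary gives
\begin{equation}\label{Piglobal}
\Pi=-2\mu N\frac{R'}R+\frac d{dt}\int_r^R\varrho u\,dy+N\int_r^R\frac{\varrho u^2}y\,dy,
\end{equation}
where $d/dt$ is taken along the path. Next, fix a smooth nonincreasing function $\chi$ which equals $1$ on $[0,\frac12]$ and vanishes near $1$. Put $k(r,y)=\chi(y)-1_{\{y<r\}}$. If $R\ge1$ and $r\le1$, integration against $k$ gives
\begin{equation}\label{Pilocal}
\Pi=\int_0^1|\chi'|(\Pi+\varrho u^2)\,dy+\frac d{dt}\int_0^1k\varrho u\,dy+N\int_0^1\frac{k\varrho u^2}y\,dy .
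\end{equation}
Note that $|k|\le1$, and $k=0$ for $y<\min\{r,\frac12\}$.

\begin{lm}\label{lm:outer}
If $t>t_0$ and $L\le r\le R(t)$, then
\[
P(r,t)\le C\exp\bigl(C\eps^2ME(t_0)L^{-2N}\bigr)\Bigl(\frac1{t-t_0}+\frac{E(t_0)}{L^n}\Bigr).
\]
\end{lm}

\begin{pf}
Let $h=\min\{t-t_0,\ cL^n/E(t_0)\}$ with $c$ small. By \eqref{path}, during $[t-h,t]$ the path through $(r,t)$ stays outside $B_{L/2}$, and $R$ changes by a bounded factor. Put $A=\eps^2ME(t_0)L^{-2N}$. On this path, Cauchy's inequality and \eqref{point} give
\[
\Bigl|\int_r^R\varrho u\,dy\Bigr|\le CA^{1/2},\qquad \int_{t-h}^t\int_r^R\frac{\varrho u^2}y\,dy\,dt'\le CA .
\]
Now apply \eqref{Piglobal} and \eqref{Pbound}.
\end{pf}

The correct order of decay follows without any regularity at the centre.

\begin{lm}\label{lm:decay}
An admissible solution satisfies, for $t\ge1$,
\[
E(t)\le Ct^{-1+1/\gamma},\qquad C^{-1}t^{1/\gamma}\le R(t)^n\le Ct^{1/\gamma},
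\]
where $C$ depends also on $M$ and on upper bounds for $E(0)$ and $R(0)$.
\end{lm}

\begin{pf}
Rescale at a time $t_0$ with $T=(M/E(t_0))^{\gamma/(\gamma-1)}$ and $L^n=MT^{1/\gamma}$. The new mass and initial energy equal $1$. The new $\eps$ decreases with $T$, so it is bounded independently of $t_0$.

Let $\ell\ge1$ and $A\ge2\ell^n$. For $t\ge\ell^n$, Lemma \ref{lm:outer} gives
\[
\int_{r>\ell}P\,dx=\int_{r>\ell}P^{1-1/\gamma}\,dm\le C\ell^{-n(1-1/\gamma)} .
\]
By \eqref{point}, $\int_0^A\int_{r>\ell}\varrho u^2\,dx\,dt\le C$. Use \eqref{mult} with $\phi=\min\{r,\ell^nr^{-N}\}$. Outside $B_\ell$ this function is divergence free and $|\phi_r|\le N$. Also $\|\nabla\phi\|_2^2\le C\ell^n$. Therefore
\[
\int_0^A\int_{r<\ell}e\,dx\,dt\le C\bigl(\ell+\ell^{n/2}A^{1/2}\bigr).
\]
As $E$ is nonincreasing, averaging over $[A/2,A]$ yields
\[
E(A)\le C\ell^{-n(1-1/\gamma)}+C\ell^{n/2}A^{-1/2}.
\]
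This is at most $\frac12$ if we choose $\ell$ and then $A$ large.

In the original variables, the energy is thus halved within the time $A(M/E(t_0))^{\gamma/(\gamma-1)}$. Summing a geometric series gives $t\le CE(t)^{-\gamma/(\gamma-1)}$. The lower bound for $R$ follows from \eqref{point}. The upper bound follows by summing \eqref{path} over dyadic time intervals.
\end{pf}

The next lemma will make the last singular time independent of $M$ and $R_0$.

\begin{lm}\label{lm:radius}
For every $A\ge1$ there is $t_A$ such that every admissible solution with $E(0)\le1$ satisfies
\[
R(t')^n\ge AE(t)\qquad\text{for }t'\ge t\ge t_A .
\]
\end{lm}

\begin{pf}
By \eqref{point},
\begin{equation}\label{Jensen}
R(t')^{n(\gamma-1)}\ge cM^\gamma/E(t).
\end{equation}
This proves the lemma for large $M$. So assume $M\le C$, and allow the constants to depend on $A$. Set $I=\frac12\int\varrho r^2dx$ and $\Phi=I'+\kappa R^n$. Then \eqref{mult} with $\phi=r$ gives
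\[
\Phi'=\int(\varrho u^2+nP)\,dx\ge cE,\qquad |I'|\le R(2ME)^{1/2}.
\]

Suppose that $\Phi(t_1)<0$ for some $t_1\ge2$. On $[0,t_1]$ we have $\kappa R^n<-I'\le CR$. Hence $R\le C$, and $I'\le-cR^3\le-c(I/M)^{3/2}$. It follows that $I\le CM^3$ on $[1,t_1]$. At those times, Chebyshev's inequality places a mass of at least $M/4$ within the radius $CM$. So $E\ge cM^{\gamma-n(\gamma-1)}\ge cM$ by \eqref{point}. Consequently $I'(t)\le\Phi(t)\le-cM(t_1-t)$, and $M(t_1-1)^2\le CI(1)\le CM^3$. This shows that $t_1\le C$.

For large $t$ and $t'\ge t$ we therefore have $\Phi(t')\ge ctE(t)$. Write $R=R(t')$ and $E=E(t)$. Either $R^n\ge ctE$, and we are done, or $R(ME)^{1/2}\ge ctE$. In the second case we eliminate $M$ from \eqref{Jensen} to obtain
\[
R^{n(\gamma-1)+2\gamma}\ge ct^{2\gamma}E^{\gamma-1}.
\]
Since $E\le1$, this again gives $R^n\ge AE$ for large $t$.
\end{pf}

\subsection{Uniform Estimates at the Centre}\label{sec:centre}

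The estimates of this section are local and do not use the boundary condition. The key lemma is the following.

\begin{lm}\label{lm:step}
There is $C_0$ with the following property. For each $\theta\in(0,\frac18)$ there is $\eps(\theta)>0$ such that, if $\eps\le\eps(\theta)$, $R\ge1$ on $[0,1]$ and $\cE(1,[0,1])\le1$, then
\[
\cE\bigl(\theta,[\tfrac34,1]\bigr)\le C_0\,\theta^n\ln^2\theta .
\]
\end{lm}

\begin{pf}
We write $o(1)$ for quantities which tend to zero with $\eps$, for fixed $\theta$, uniformly over all solutions. By \eqref{point}, $\int_{B_1}\varrho\,dx\le C\eps^2$.

\emph{Step 1. The pressure.} We claim that for a constant $C_1$,
\begin{equation}\label{defect}
\int_{1/2}^1\int_{B_{1/2}}f\,dx\,dt=o(1),\qquad f:=(P-C_1)_++\varrho u^2 .
\end{equation}
Let $0<\ell<\frac12$ and use \eqref{mult} with $\phi=\chi\min\{r,\ell\}$. On $B_{1/2}$ we have $\phi_r\ge0$ and $\dv\phi\ge0$. Outside $B_{1/2}$ both are $O(\ell)$. Moreover $\|\nabla\phi\|_2^2\le C\ell$. Hence
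\begin{equation}\label{Morawetz}
\int_0^1\int_{B_\ell}e\,dx\,dt\le C\ell^{1/2}.
\end{equation}
By \eqref{point}, the space-time integral of $\varrho u^2$ over $\ell<r<1$ is at most $C\eps^2\ell^{2-n}$.

Put $a=\eps^{1/N}$ and assume $a<\ell/2$. Consider a path which stays in $a\le r\le1$. The first term of \eqref{Pilocal} is bounded in $L^1(0,1)$, and
\[
\Bigl|\int_0^1k\varrho u\,dy\Bigr|\le C\eps a^{-N}=C,\qquad \iint\frac{|k|\varrho u^2}y\,dy\,dt\le C\eps^2a^{-2N}=C .
\]
So $\Theta$ has bounded oscillation along this path.

Now take $(r,t)$ with $\ell\le r\le\frac12$ and $t\ge\frac12$. By \eqref{path}, the path through $(r,t)$ stays in $B_1$ during $[t-c,t]$, and outside $B_{\ell/2}$ during $[t-c\ell^n,t]$. Thus \eqref{Pbound} gives $P(r,t)\le C\ell^{-n}$. It gives $P(r,t)\le C_1$ unless the particle enters $B_a$ at some time in $[0,1]$. By \eqref{point}, all such particles have labels $m\le Ca^{n(1-1/\gamma)}$. Since $P\,dx=P^{1-1/\gamma}dm$,
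\[
\int_{\ell<r<1/2}(P-C_1)_+\,dx\le C(a/\ell)^{n(1-1/\gamma)} .
\]
Letting $\eps\to0$ and then $\ell\to0$ proves \eqref{defect}.

Set $w=u/r$. By \eqref{point}, $w$ is bounded in $L^2_tL^\infty(\theta,1)$ by a constant depending on $\theta$. Also, $\int_{B_{1/2}}f\,dx$ is bounded, so it is $o(1)$ in $L^2(\frac12,1)$. Therefore
\begin{equation}\label{defect2}
\int_{1/2}^1\int_{\theta<r<1/2}|w|f\,dx\,dt=o(1),\qquad\text{and}\qquad e+P\le C(1+f).
\end{equation}

\emph{Step 2. A monotonicity formula.} Integrate \eqref{energy} over a fixed ball $B_r$. We have $\dv u=rw_r+nw$, and $nw(r)$ is the mean value of $\dv u$ over $B_r$. The result can therefore be written as
\begin{equation}\label{mono}
\frac\nu2r^{n+1}(w^2)_r=\nu\int_{B_r}\bigl(\dv u-nw(r)\bigr)^2dx+\frac d{dt}\int_{B_r}e\,dx+r^nw(e+P).
\end{equation}
Let $\zeta(t)$ be smooth and nondecreasing, with $\zeta(\frac12)=0$ and $\zeta=1$ on $[\frac34,1]$. Define $H(r)=\int_{1/2}^1\zeta w^2dt$. Multiply \eqref{mono} by $\zeta r^{-n}$ and integrate in time. Dropping the nonnegative terms, we get
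\[
rH'(r)\ge-Cr^{-n}\int_{1/2}^1\int_{B_r}e\,dx\,dt-C\int_{1/2}^1\zeta|w|(e+P)\,dt .
\]
There is $r_0\in[\frac14,\frac12]$ with $H(r_0)\le C$. For $\theta\le r\le r_0$, \eqref{defect} and \eqref{defect2} then give
\[
H(r)\le C+C\int_r^{r_0}\bigl(1+H(y)^{1/2}\bigr)\frac{dy}y+o(1).
\]
Taking the supremum over $r$, we find for small $\eps$ that
\begin{equation}\label{Hbound}
\sup_{\theta\le r\le1/4}H(r)\le C\ln^2\theta .
\end{equation}

\emph{Step 3. The energy.} Let $\psi(r)$ equal $1$ on $B_\theta$ and vanish outside $B_{2\theta}$, with $|\psi'|\le C/\theta$. Multiply \eqref{energy} by $\zeta\psi^2$ and absorb the viscous flux by Cauchy's inequality. By \eqref{null}, $\int_{B_\theta}|\nabla u|^2dx\le\int_{B_\theta}(\dv u)^2dx$. We obtain
\[
\cE\bigl(\theta,[\tfrac34,1]\bigr)\le C\int_{1/2}^1\Bigl\{\int_{B_{2\theta}}e\,dx+\zeta\int_{\theta<r<2\theta}\bigl(w^2+|w|(e+P)\bigr)dx\Bigr\}dt .
\]
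By \eqref{defect}, \eqref{defect2} and \eqref{Hbound}, this is at most $C\theta^n\ln^2\theta+o(1)$.
\end{pf}

\begin{lm}[$\eps$-regularity]\label{lm:eps}
There is $\eps_0>0$ such that, if $\eps\le\eps_0$, $R\ge1$ on $[0,4]$ and $\cE(1,[0,4])\le1$, then
\[
\sup_{B_{1/2}}P+\int_0^1\varrho u^2\,dr\le C\qquad\text{for }\tfrac32\le t\le4 .
\]
\end{lm}

\begin{pf}
Fix $\theta$ with $\theta^{1/4}\le\frac14$ and $C_0\ln^2\theta\le\theta^{-1/4}$. Let $\eps_0=\min\{1,\eps(\theta)\}$. The scaling \eqref{scale} with $L=\theta$ and $T=\theta^{1/4}$ decreases $\eps$, and it turns the conclusion of Lemma \ref{lm:step} into its hypothesis. By induction,
\[
\cE\bigl(\theta^j,[t-\theta^{j/4},t]\bigr)\le\theta^{j(n-1/4)}\qquad(j\ge0,\ 1\le t\le4).
\]
Cover $[1,4]$ by such intervals and use \eqref{point}. For $r\le1$ and $1\le t\le4$ we obtain
\[
\int_{B_r}(e+\varrho)\,dx\le Cr^{n-1/4},\qquad \int_1^4\int_{B_r}|\nabla u|^2dx\,dt\le Cr^{n-1/2}.
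\]
On a dyadic shell these bounds and \eqref{point} give
\[
\int_{r/2}^r\varrho(|u|+u^2)\,dy\le Cr^{3/4},\qquad \int_1^4\int_{r/2}^r\frac{\varrho u^2}y\,dy\,dt\le Cr^{5/4}.
\]
Both are summable. So by \eqref{Pilocal}, $\Theta$ has bounded oscillation along every path contained in $B_1\times[1,4]$, however close to the centre. The bound for $P$ follows from \eqref{path} and \eqref{Pbound}.
\end{pf}

To estimate the singular set we need a criterion which involves only the dissipation. For a fixed time $t_0$, put
\[
J_L=[t_0-L^\sigma,t_0+L^\sigma],\qquad \cA(L)=L^{\sigma-n}\cE(L,J_L).
\]

\begin{lm}\label{lm:ckn}
There is $\theta\in(0,1)$, and for each $\eta_1>0$ there is $\eta>0$, such that the following holds. If $\eps=1$, $R\ge L$ on $J_L$ and $L^{\sigma-n}\int_{J_L}D(u)\,dt\le\eta$, then
\[
\cA(\theta L)\le\tfrac12\cA(L)+\tfrac14\eta_1 .
\]
\end{lm}

\begin{pf}
By scaling, let $L=1$ and $t_0=0$. Write $\cA=\cA(1)$ and assume $\eta\le1$. By \eqref{point}, $\int_{B_1}\varrho\,dx\le C(1+\cA)$. Moreover $ru$ is $O(\eta^{1/2})$ in $L^2_tL^\infty(B_1)$.

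Use \eqref{mult} with $\phi=\chi\min\{r,(2\theta)^nr^{-N}\}$. Multiply by a time cut-off which equals $1$ for $|t|\le2\theta^\sigma$ and vanishes for $|t|\ge3\theta^\sigma$. Outside $B_{2\theta}$ we have $|\dv\phi|\le C\theta^n$, and all the other error terms contain a factor $u$ or $\nabla u$. Thus
\[
\int_{|t|\le2\theta^\sigma}\int_{B_{2\theta}}e\,dx\,dt\le C\theta^{n+\sigma}\cA+C_\theta\eta^{1/2}(1+\cA).
\]
Next apply \eqref{energy} with a cut-off supported in this cylinder. The flux terms are at most $C_\theta(\eta^{1/2}\cA+\eta)$. Hence
\[
\cA(\theta)\le C\theta^\sigma\cA+C_\theta\eta^{1/2}(1+\cA).
\]
Choose $\theta$ and then $\eta$ small.
\end{pf}

\subsection{Regularity}\label{sec:reg}

The two quantities controlled by Lemma \ref{lm:eps} imply a Lipschitz bound for the velocity, with no smallness assumption.

\begin{lm}\label{lm:lip}
Suppose that on $J=[t_0,t_2]$,
\begin{equation}\label{hyp}
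A^{-1}\le R\le A,\qquad \rho+\varrho\le A,\qquad \int\varrho u^2\,dr\le A,\qquad \int_JD(u)\,dt\le A .
\end{equation}
Let $t_0<t_1<t_2$. Then on $[t_1,t_2]$,
\[
\|\nabla u\|_\infty+\int\varrho\dot u^2\,dr+\int_{t_1}^{t_2}D(\dot u)\,dt\le C,\qquad \|\Pi-\Pi(R)\|_\infty\le C\|\varrho\|_\infty^{1/2},
\]
where $C$ depends also on $A$, $t_1-t_0$ and $t_2-t_0$.
\end{lm}

\begin{pf}
We apply the uniform Gr\"onwall lemma three times, each time on a slightly shorter interval. Set
\[
Y=\frac1{2\nu}\|\Pi\|_2^2-\mu NR^{N-1}R'^2+C,\qquad X=\int\varrho\dot u^2\,dx,\qquad Z=\int\varrho\dot u^2\,dr .
\]
Since $Y=\frac12D(u)-\int P\dv u\,dx+\frac1{2\nu}\|P\|_2^2+C$, we can choose the constant so that $Y$ is comparable to $1+D(u)$. We shall use
\begin{equation}\label{Pidot}
\dot\Pi=-\nu\dv\dot u+g,\qquad g=\nu|\nabla u|^2-\gamma P\dv u .
\end{equation}

\emph{Step 1.} Multiply the momentum equation by $\dot u$ and integrate with respect to $dx$. By \eqref{Pidot} and the boundary condition,
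\[
Y'+X=\frac1\nu\int\Bigl(\frac12\Pi^2\dv u+\Pi g\Bigr)dx-\mu N(N-1)R^{N-2}R'^3 .
\]
By \eqref{null} and $\nu\dv u=P-\Pi$, the integral is a linear combination of $\int\Pi^2\dv u\,dx$, $\int\Pi\dv(u^2/r)\,dx$ and terms of size $O(Y)$. Integrate the first two by parts and use $\Pi_r=-\varrho\dot u$. The boundary terms are $O(|R'|^3)$, so
\[
Y'+X\le CY^{3/2}+C\int\varrho|\dot u||u|\Bigl(|\Pi|+\frac{|u|}r\Bigr)dx .
\]
We have
\[
r^N\Pi^2\le R^N\Pi(R)^2+2\|\Pi\|_2\|\Pi_r\|_2\le C\bigl(Y+(XY)^{1/2}\bigr).
\]
The same bound holds for $r^N(u/r)^2$, since $nu/r$ is the mean value of $(P-\Pi)/\nu$ over $B_r$. By the third bound in \eqref{hyp}, the last term in the differential inequality is at most
\[
CX^{1/2}\bigl(Y+(XY)^{1/2}\bigr)^{1/2}\le\tfrac12X+CY.
\]
Thus $Y'+\frac12X\le CY^{3/2}$. Since $Y$ is integrable in time, $\sup Y$ and $\int X\,dt$ are bounded.

\emph{Step 2.} Differentiating the momentum equation along paths gives
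\begin{equation}\label{acc}
\varrho\Bigl(\ddot u-\frac{Nu}r\dot u\Bigr)=-\dot\Pi_r,\qquad \dot\Pi\big|_{r=R}=-2\mu N\Bigl(\frac{\dot u}R-\frac{u^2}{R^2}\Bigr).
\end{equation}
Multiply by $\dot u$ and integrate with respect to $dx$:
\[
\frac12X'+D(\dot u)=\int\Bigl(N\varrho\frac ur\dot u^2+g\dv\dot u\Bigr)dx-2\mu NR^{N-2}R'^2\dot u(R).
\]
The inequalities of Hardy and Sobolev give
\[
\|\nabla u\|_6\le C\|\dv u\|_6\le C(1+\|\Pi_r\|_2)\le C(1+X)^{1/2}
\]
and $\|\dot u\|_3+|\dot u(R)|\le CD(\dot u)^{1/2}$. In particular $\|g\|_2\le C(1+X)$. Hence $X'+D(\dot u)\le C(1+X)^2$, and $\sup X$ and $\int D(\dot u)\,dt$ are bounded.

\emph{Step 3.} Since $N\le2$, we have $Z\le CD(\dot u)$, so $Z$ is integrable in time. Furthermore,
\begin{equation}\label{osc}
\|\Pi-\Pi(R)\|_\infty\le C\|\varrho\|_\infty^{1/2}Z^{1/2},\qquad \|\nabla u\|_\infty\le C\|\dv u\|_\infty\le C(1+Z)^{1/2}.
\end{equation}
Multiply \eqref{acc} by $\dot u$ and integrate with respect to $dr$:
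\[
\frac12Z'+\nu\int\dot u_r\dv\dot u\,dr=\int\Bigl(\frac N2\varrho\frac ur\dot u^2+g\dot u_r\Bigr)dr-(\dot\Pi\dot u)\big|_{r=R}.
\]
Integration by parts shows that $\int\dot u_r\dv\dot u\,dr\ge\int\dot u_r^2\,dr$. So $Z'\le C(1+Z)^2+CD(\dot u)$, and $Z$ is bounded. The lemma follows from \eqref{osc}.
\end{pf}

\begin{lm}\label{lm:last}
There is $C_2$ such that every admissible solution with $E(0)\le\bar E$ satisfies \eqref{hyp} on any bounded interval $J\subset[C_2\bar E^{1/\beta},\infty)$ on which it exists. The constant $A$ depends only on $M$, $\bar E$ and upper bounds for $R(0)$ and $\sup J$.
\end{lm}

\begin{pf}
By scaling, let $\bar E=1$. On bounded time intervals, \eqref{path} and \eqref{Jensen} bound $R$ from above and below, and $E$ from below.

Consider an interval $[t,t+4T]$, and set $L^n=C_3TE(t)$. By \eqref{energy}, we can choose $C_3$ so that the rescaled quantity $\cE(1,[0,4])$ is at most $1$. The rescaled $\eps^2$ is at most $CT^{2/n-1-1/\gamma}\le CT^{-1/\gamma}$. Fix $T$ so large that this is at most $\eps_0^2$. By Lemma \ref{lm:radius}, $R\ge L$ on the interval as soon as $t$ exceeds a constant.

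Lemma \ref{lm:eps} now bounds $\rho$ and $\int\varrho u^2dr$ on $B_{L/2}$ during $[t+\frac32T,t+4T]$. Outside $B_{L/2}$ we use Lemma \ref{lm:outer} and the energy.
\end{pf}

\subsection{Large Time Behaviour}\label{sec:large}

\begin{lm}\label{lm:asym}
Every global admissible solution satisfies \eqref{asym1} and \eqref{asym2} for $t\ge C$, with
\[
\delta=\frac{\delta_0}n,\qquad \delta_0=\min\Bigl\{\frac14,\frac{\kappa}{2\gamma\nu}\Bigr\}.
\]
The constant $C$ has the same dependence as in Lemma \ref{lm:decay}.
\end{lm}

\begin{pf}
Rescale $[t-4T,t]$ with $L^n=c\,t^{1/\gamma}$ and $T=c't$. By Lemma \ref{lm:decay}, we can choose $c$ and then $c'$ so small that the rescaled solution has $1\le R\le C$ and $\cE(1,[0,4])\le1$. Its mass and energy are bounded, and $\eps^2\le C/t$. For large $t$, Lemmas \ref{lm:eps} and \ref{lm:outer} give \eqref{hyp} on $[2,4]$, with $A$ independent of $t$.

Set $V=R^n/n$ and $b=2\mu N/(n\nu)=1-\kappa/\nu\in(0,1)$. In the original variables, Lemma \ref{lm:lip} yields
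\begin{equation}\label{late}
P+|\nabla u|\le\frac Ct,\qquad \nu\dv u=P+\nu b\frac{V'}V+O(t^{-3/2}),
\end{equation}
uniformly in $r$.

Let $z=\tau V^{-b}$ and $G(t)=\frac\gamma\nu\int_1^tV^{-\gamma b}dt'$. By Lemma \ref{lm:decay}, $G$ is comparable to $t^{1-b}$ for large $t$. By \eqref{late}, along each path,
\[
\frac d{dt}z^\gamma=G'+O(t^{-3/2})z^\gamma .
\]
Integrating from $t_1=t^{1/2}$, we get
\[
z^\gamma(t)=\bigl(1+O(t^{-1/4})\bigr)\bigl(z^\gamma(t_1)+G(t)-G(t_1)\bigr).
\]
Since $\int_0^Mz\,dm=V^{1-b}$, we have $\int_0^Mz(t_1)\,dm\le Ct^{-\delta_0}G(t)^{1/\gamma}$. Consequently,
\begin{equation}\label{zG}
z\ge(1-Ct^{-\delta_0})G^{1/\gamma},\qquad V^{1-b}=MG^{1/\gamma}\bigl(1+O(t^{-\delta_0})\bigr).
\end{equation}
Insert the second relation in $G'=\frac\gamma\nu V^{-\gamma b}$. As $\nu(1-b)=\kappa$,
\[
\frac d{dt}(M^\gamma G)^{1/(1-b)}=\frac{\gamma M^\gamma}\kappa\bigl(1+O(t^{-\delta_0})\bigr).
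\]
Thus $V=M(\gamma t/\kappa)^{1/\gamma}(1+O(t^{-\delta_0}))$, which is the assertion about $R$. By \eqref{zG}, $\rho\le(1+Ct^{-\delta_0})M/V$. This gives \eqref{asym1}. Since $\int\rho\,dx=M$, it also gives $\|\rho-\rho_\infty\|_1\le Ct^{-\delta_0}$.

It follows that $\|P-\kappa/(\gamma t)\|_1\le CVt^{-1-\delta_0}$. Averaging the identity in \eqref{late} over the ball gives $V'/V=1/(\gamma t)+O(t^{-1-\delta_0})$. The same identity then gives $\|\dv u-1/(\gamma t)\|_1\le CVt^{-1-\delta_0}$. Therefore
\[
\Bigl|u-\frac r{n\gamma t}\Bigr|\le\frac Ct\min\bigl\{r,\ Vt^{-\delta_0}r^{-N}\bigr\}\le\frac{CR}t\,t^{-\delta_0/n}.
\]
\end{pf}

\section{Global Existence}\label{sec:exist}

\subsection{The Approximate Problem}

We switch off the inertia in a small core. Unlike a solid core, this preserves all the identities of Section \ref{sec:basic}.

By \eqref{data}, the initial data in the mass coordinate satisfy $\tau_0,\tau_0^{1-\gamma}\in L^1(0,M)$ and $u_0\in L^2(0,M)$. Let $m_j\downarrow0$ with $m_j<M/2$. By truncation and mollification, choose $\tau_{0,j}$ and $u_{0,j}$ smooth on $[m_j,M]$, with $\tau_{0,j}$ positive and constant on $(0,m_j)$, such that
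\[
\tau_{0,j}\to\tau_0\ \text{ in $L^1$ and a.e.},\qquad 1_{\{m>m_j\}}u_{0,j}\to u_0\ \text{ in }L^2,\qquad E_j(0)\to E_0 .
\]
We may assume $E_j(0)\le2E_0$.

\begin{lm}\label{lm:approx}
With these data and $\iota=1_{\{m>m_j\}}$, problem \eqref{gen} has a global admissible solution.
\end{lm}

\begin{pf}
In the core we take the density constant in space and the velocity linear in $r$. Then $\Pi$ is constant there, as required. It remains to solve \eqref{Lag} on $(m_j,M)$ with the condition that $\Pi$ is continuous:
\[
\Pi=\Bigl(\frac{nm_j}{r^n}\Bigr)^\gamma-\frac{n\nu u}r\qquad\text{at }m=m_j .
\]
This is a nondegenerate parabolic equation for $u$ in one variable, with Robin conditions, coupled to ordinary differential equations for $\tau$ and $r$. The usual contraction argument (see \cite[Chapter 2]{AKM}) gives a local solution, and differentiation in time shows that it is regular for $t>0$. It can be continued as long as $\tau$ and $r$ stay bounded away from zero and $\tau,u$ stay bounded in $H^1(m_j,M)$.

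On a bounded time interval, \eqref{point} and \eqref{path} bound $r$ from above and below for $m\ge m_j$. Let $\Theta=\int_0^t\Pi\,dt'$. It is bounded by \eqref{Piglobal}, and
\begin{equation}\label{Thetam}
\Theta_m=-\Bigl[\frac u{r^N}\Bigr]_0^t-N\int_0^t\frac{u^2}{r^n}\,dt'
\end{equation}
is bounded in $L^\infty_tL^2_m$. By \eqref{rep}, $\tau$ is bounded from above and below, and in $H^1$. Since $\varrho$ vanishes near the centre, \eqref{hyp} holds. Lemma \ref{lm:lip} then bounds $u_m$, so the solution is global.
\end{pf}

\subsection{Proofs of the Main Theorems}

\paragraph{Proof of Theorem \ref{thm:main}}
Let $(\rho_j,u_j,R_j)$ be given by Lemma \ref{lm:approx}. We pass to subsequences without comment.

\emph{Step 1. Convergence away from $m=0$.} Fix $m_*>0$ and a bounded time interval. For $m\ge m_*$ and large $j$, the paths $r_j(m,\cdot)$ are bounded from above and below and are equicontinuous. By \eqref{Piglobal} and \eqref{Thetam}, $\Theta_j$ is bounded in $L^\infty_tH^1(m_*,M)$.

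For $t\ge t_*>0$ the density is bounded there by Lemma \ref{lm:outer}. So $\dot\Theta_j=\Pi_j$ is bounded in $L^2(dm\,dt)$, and $\Theta_j$ converges locally uniformly in $(0,M]\times(0,\infty)$. By \eqref{rep}, for each $t>0$, $\tau_j$ converges in $L^1(m_*,M)$ and a.e.\ to a positive function $\tau$. The radii converge locally uniformly in time to a function $R$. So do the paths, and their limit is given by
\[
r(m,t)^n=R(t)^n-n\int_m^M\tau\,dm' .
\]
Define $\rho=1/\tau$ along these paths, and $\rho=0$ for $r<r(0+,t)$.

The function $u_j/r_j^N$ is bounded in $L^2_tBV(m_*,M)$. Its time derivative is $-\partial_m\Pi_j-Nu_j^2/r_j^n$, which is bounded in $L^2_tH^{-1}$ for $t\ge t_*$. By the Aubin-Lions lemma, the Lagrangian velocities converge strongly in $L^2(dm\,dt)$ on this region.

In Eulerian variables, extend $u_j$ by $R_j'(R_j/r)^N$ for $r>R_j$. Let $u$ be the weak limit, so that $\nabla u_j\rightharpoonup\nabla u$ in $L^2$. Away from $r=0$, the $u_j$ are bounded in $L^2_tC^{1/2}_r$. Hence the Lagrangian limit of the velocities is $u(r(m,t),t)$. The same argument at $m=M$ gives $R'=u(R,t)$.

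\emph{Step 2. The equations.} In the weak formulation, the viscous term converges by linearity. The other terms can be written as integrals in $dm\,dt$, and they converge on $\{m\ge m_*,\ t\ge t_*\}$ by Step 1. The region $\{m\ge m_*,\ t\le t_*\}$ contributes $O(t_*)$.

For the region $m\le m_*$, use \eqref{mult} with $\phi=\min\{r,\ell\}$. As in \eqref{Morawetz}, it gives $\iint_{B_\ell}e_j\,dx\,dt\le C\ell^{1/2}$ on bounded time intervals. By Lemma \ref{lm:outer} and \eqref{point},
\[
\iint_{\{m\le m_*,\ r\ge\ell\}}e_j\,dx\,dt\le C_\ell\,m_* .
\]
The remaining terms on $m\le m_*$ are $O(m_*)$, since $ru_j$ is bounded in $L^2_tL^\infty$. Letting $m_*\to0$ and then $\ell\to0$ shows that nothing is lost at the centre. The energy inequality follows by lower semicontinuity. So $(\rho,u,R)$ is a weak solution, and its density is locally bounded in $\{r>0,\ t>0\}$ by Lemma \ref{lm:outer}.

\emph{Step 3. The singular set.} We may assume that $D(u_j)\,dt$ converges weakly to a measure $\omega$ on $[0,\infty)$, of total mass at most $E_0$. Call $t_0>0$ \emph{good} if \eqref{hyp} holds for all large $j$ on a fixed neighbourhood of $t_0$, with a fixed $A$. Let $\Sigma\subset[0,\infty)$ be the complement of the set of good times. It is closed.

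Near a good time, the bounds of Lemma \ref{lm:lip} are uniform in $j$. Since $\Pi_r=-\varrho\dot u$ and $u_t=\dot u-uu_r$, they imply \eqref{strong} for the limit. By Lemma \ref{lm:last}, $\Sigma\subset[0,C_2(2E_0)^{1/\beta}]$.

Let $\eta_1=(\eps_0/2)^n$, and take $\eta$ from Lemma \ref{lm:ckn}. Suppose that $t_0>0$ satisfies
\begin{equation}\label{density}
\limsup_{h\to0}h^{-\beta}\,\omega([t_0-h,t_0+h])<\eta .
\end{equation}
Fix $L_1$ small. Then $\cA_j(L_1)$ is bounded uniformly in $j$. Note that $L^{\sigma-n}=h^{-\beta}$ for $h=L^\sigma$. So for any fixed $i$ and all large $j$, Lemma \ref{lm:ckn} applies at the scales $L_1,\theta L_1,\dots,\theta^iL_1$. Taking $i$ large gives a fixed $L$ with $\cA_j(L)\le\eta_1$ for all large $j$.

Now rescale $J_L$ with the length $\eta_1^{1/n}L$ and the time $L^\sigma/2$. The rescaled solution satisfies $\cE(1,[0,4])\le1$ and $\eps^2\le4\eta_1^{2/n}=\eps_0^2$, and $t_0$ becomes the time $2$. By Lemmas \ref{lm:eps} and \ref{lm:outer}, $t_0$ is good.

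Thus \eqref{density} fails at every point of $\Sigma\setminus\{0\}$. Vitali's covering lemma gives
\[
\mathcal H^\beta(\Sigma)\le C\eta^{-1}\omega([0,\infty))\le CE_0 .
\]

\emph{Step 4. Asymptotics.} The bounds of Lemma \ref{lm:asym} are uniform in $j$ and are preserved under weak limits. This proves \eqref{asym1} and \eqref{asym2}.\hfill$\square$

\paragraph{Proof of Theorem \ref{thm:classical}}
A regular solution of \eqref{NS} is admissible, with $\iota\equiv1$. The first assertion follows from Lemmas \ref{lm:last} and \ref{lm:lip}, whose constants stay bounded as the right endpoint of $J$ approaches $T^*$. The second is Lemma \ref{lm:asym}.\hfill$\square$

\end{document}
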